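\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}

\title{A short proof of stability for point sources in the inhomogeneous Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao, Liu and Triki proved that well separated point sources in a known inhomogeneous medium depend H\"older continuously on one boundary measurement of their field. We give a short, self-contained proof of their theorem, which also improves the estimate to a Lipschitz one. The proof tests Green's formula against complex geometrical optics solutions whose amplitudes are cut-off functions of one variable. It requires no Carleman estimate, unique continuation theorem or compactness argument.
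\end{abstract}

\section{Introduction}

We study how accurately finitely many point sources in an inhomogeneous medium can be found from the field they produce on a surrounding surface. Questions of this kind occur, for instance, in medical imaging and in the location of pollutants. At a frequency $k>0$, the field $u$ of a source $S$ is governed by
\begin{align}\label{forward}
\begin{cases}
Lu:=\Delta u+k^{2}(1+q(x))u=S \quad\text{in }\mathbb R^{3},\\
\lim\limits_{|x|\to\infty}|x|\bigl(\frac{\partial u}{\partial |x|}-iku\bigr)=0,
\end{cases}
\end{align}
where the function $q$, which describes the medium, is known.

In a homogeneous medium, point sources can be identified by inserting explicit solutions into Green's formula \cite{EH,EN}, and this method leads to H\"older stability \cite{EE}. For harmonic test functions and amplitudes bounded from below, Moradifam \cite{M} obtains Lipschitz stability by polynomial interpolation. For smooth variable media, Ren and Zhong \cite{RZ} give an estimate for certain projections of $m$ sources, with exponent $1/m$ and again with a lower bound on the amplitudes. Bao, Liu and Triki \cite{BLT} need no such lower bound. They first bound the forward solution, then use a Carleman estimate to carry the Cauchy data to small spheres around the sources, and finally apply in each ball a one-source theorem proved with complex geometrical optics (CGO) solutions. More recently, Qiu and Yu \cite{QY} used CGO solutions with prescribed values at the sources to bound a transport cost linearly by the data of a Neumann problem. Their constant depends on the least distance between distinct points in the \emph{union} of the two configurations. It therefore blows up as one configuration approaches the other, and their result does not give the theorem of \cite{BLT}.

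Our setting is that of \cite{BLT}. Write $B_{R}(z)$ for the closed ball with center $z$ and radius $R$, and $B_R=B_R(0)$. Let $\Omega\subset B_{R_{0}/2}$ be a domain in $\mathbb R^3$ with $C^{2}$ boundary and outer unit normal $\nu$, and let $q\in C^{2}(\mathbb R^{3})$ be compactly supported in $\Omega$. Given $N_{0}\in\mathbb N$ and $\overline a,\eta>0$, let $\mathcal S$ be the class of sources $\sum_{i=1}^{N}a_{i}\delta_{z_{i}}$ with $z_i\in\Omega$ and
\[
1\le N\le N_{0},\quad 0\le a_{i}<\overline a,\quad
|z_{i}-z_{j}|>8\eta\ \ (i\ne j),\quad \dist(z_{i},\partial\Omega)>8\eta .
\]

Take $S_{1}=\sum_{i=1}^{N_{1}}a_{1,i}\delta_{z_{1,i}}$ and $S_{2}=\sum_{j=1}^{N_{2}}a_{2,j}\delta_{z_{2,j}}$ in $\mathcal S$. Let $\mathfrak N$ consist of the indices $i$ for which $B_{3\eta}(z_{1,i})$ contains some $z_{2,j}$. Since $6\eta<8\eta$, the index $j=\pi(i)$ is unique and $\pi$ is injective. The unmatched indices form the sets $\mathfrak N_{1}=\{1,\dots,N_{1}\}\setminus\mathfrak N$ and $\mathfrak N_{2}=\{1,\dots,N_{2}\}\setminus\pi(\mathfrak N)$.

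\begin{thm}\label{main}
Let $u_{1},u_{2}$ solve \eqref{forward} with the sources $S_{1},S_{2}\in\mathcal S$, and put
\[
\varepsilon=\|u_{1}-u_{2}\|_{H^{1}(\partial\Omega)}+\|\partial_{\nu}u_{1}-\partial_{\nu}u_{2}\|_{L^{2}(\partial\Omega)} .
\]
Then
\begin{align}\label{lipschitz}
\sum_{i\in\mathfrak N}\Bigl(|a_{1,i}-a_{2,\pi(i)}|+a_{1,i}|z_{1,i}-z_{2,\pi(i)}|\Bigr)
+\sum_{i\in\mathfrak N_{1}}a_{1,i}+\sum_{j\in\mathfrak N_{2}}a_{2,j}\le C\varepsilon ,
\end{align}
where $C$ depends only on $\Omega$, $k$, $\|q\|_{C^{2}}$, $N_{0}$ and $\eta$. In particular, if $\varepsilon\le\varepsilon_0:=1$, every term on the left is at most $C\varepsilon^{\theta}$, where
\[
\theta=\frac{5\eta^{2}}{2+R_{0}^{2}-4\eta^{2}}\in\Bigl[\frac{5\eta^{2}}{2+R_{0}^{2}},\,\frac{5\eta^{2}}{2}\Bigr].
\]
\end{thm}

The last assertion is the main theorem of \cite{BLT}, with the exponent found there. The estimate \eqref{lipschitz} needs neither the smallness of $\varepsilon$ nor the bound $\overline a$. Its exponent is optimal, since for $S_{2}=(1-t)S_{1}$, $0<t<1$, both sides are proportional to $t$.

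The idea of the proof is as follows. For \emph{any} smooth function $f$ of one variable, the equation $Lv=0$ has a solution $e^{\tau(x_{1}+ix_{2})}(f(x_{3})+r)$ with $r$ small in $C^{1}$ when $\tau$ is large. After a rotation, the coordinate $x_{3}$ distinguishes the sources, so two choices of $f$ read off the errors in amplitude and location of each one. The contribution of $r$ is a small multiple of these same errors and can be absorbed.

The tools are known. CGO solutions go back to Sylvester and Uhlmann \cite{SU}, their construction by shifted Fourier series is due to H\"ahner \cite{Ha}, and solutions concentrated near planes were used by Greenleaf and Uhlmann \cite{GU}. Separating sources by a projection is familiar from \cite{EE,RZ}, and a quantitative choice of projection appears in \cite{M}. Isolating sources by CGO solutions with a small remainder is the method of \cite{QY}. What appears to be new is the choice of amplitudes and the absorption in $C^{1}$, which stays uniform when a point of $S_{2}$ approaches a point of $S_{1}$. No result of these papers is assumed below.

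Section \ref{sec:forward} records Green's formula for the field. Section \ref{sec:inverse} proves stability for separated pairs of sources, and Section \ref{sec:proof} deduces Theorem \ref{main}. The CGO solutions are constructed in the Appendix.

\section{The forward problem}\label{sec:forward}

Solutions of \eqref{forward} are functions in $L^{2}_{\rm loc}(\mathbb R^{3})$ that satisfy the equation in the sense of distributions. We need no estimate for them, only the standard formula below. We write $\|h\|_{C^{m}}=\sum_{l\le m}\sup|\nabla^{l}h|$, with Euclidean norms, and
\[
\mathfrak e(u)=\|u\|_{L^{1}(\partial\Omega)}+\|\partial_{\nu}u\|_{L^{1}(\partial\Omega)} .
\]

\begin{lemma}\label{green}
Let $\mu$ be a finite linear combination of Dirac masses in $\Omega$, and let $u\in L^{2}_{\rm loc}(\mathbb R^{3})$ satisfy $Lu=\mu$. If $v\in H^{2}(\Omega)\cap C^{1}(\overline\Omega)$ and $Lv=0$ in $\Omega$, then
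\[
|\langle\mu,v\rangle|=\Bigl|\int_{\partial\Omega}(v\,\partial_{\nu}u-u\,\partial_{\nu}v)\,dS\Bigr|\le\|v\|_{C^{1}(\overline\Omega)}\,\mathfrak e(u).
\]
\end{lemma}

\begin{proof}
Outside the supports of $q$ and $\mu$ we have $(\Delta+k^{2})u=0$, so $u$ is smooth there. Take $\beta\in C_{c}^{\infty}(\Omega)$ equal to $1$ near these supports. Then $w=(1-\beta)u$ is smooth and $L(\beta u)=\mu-Lw$. Since $\beta u$ has compact support in $\Omega$,
\[
\int_{\Omega}\beta u\,L\varphi\,dx=\langle\mu,\varphi\rangle-\int_{\Omega}\varphi\,Lw\,dx
\]
for $\varphi\in C^{\infty}(\overline\Omega)$, and by density for $\varphi\in H^{2}(\Omega)\subset C^{0}(\overline\Omega)$. Taking $\varphi=v$ gives $\langle\mu,v\rangle=\int_{\Omega}(v\,Lw-w\,Lv)\,dx$. Now apply Green's second identity, noting that $w=u$ near $\partial\Omega$.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

Let $D=(-R_{0},R_{0})^{3}$ and $E_{\tau}(x)=e^{\tau(x_{1}+ix_{2})}$. A function $f$ of one variable is identified with the function $x\mapsto f(x_{3})$ on $\overline D$. Our test functions come from the following lemma, proved in the Appendix.

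\begin{lemma}\label{cgo}
There are $\tau_{0},C_{0}\ge1$, depending only on $R_{0}$, $k$ and $\|q\|_{C^{2}}$, with the following property. For all $\tau\ge\tau_{0}$ and $f\in C^{4}([-R_{0},R_{0}])$ there is $r\in H^{2}(D)\cap C^{1}(\overline D)$ such that $v=E_{\tau}(f+r)$ solves $Lv=0$ in $\Omega$, and
\[
\|r\|_{C^{1}(\overline D)}\le C_{0}\,\tau^{-1/4}\|f\|_{C^{4}} .
\]
\end{lemma}

In the next theorem the two points of a pair may be arbitrarily close, or equal.

\begin{thm}\label{pairs}
For $1\le j\le n$, let $a_{j},a_{j}'\in\mathbb C$ and $z_{j},z_{j}'\in\Omega$, and assume that
\[
\dist\bigl(\{z_{j},z_{j}'\},\{z_{l},z_{l}'\}\bigr)\ge\eta\qquad(j\ne l).
\]
If $u\in L^{2}_{\rm loc}(\mathbb R^{3})$ satisfies $Lu=\mu:=\sum_{j=1}^n(a_{j}\delta_{z_{j}}-a_{j}'\delta_{z_{j}'})$, then
\begin{align}\label{pairestimate}
\sum_{j=1}^{n}\bigl(|a_{j}-a_{j}'|+|a_{j}|\,|z_{j}-z_{j}'|\bigr)\le C\,\mathfrak e(u),
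\end{align}
where $C$ depends only on $R_{0}$, $k$, $\|q\|_{C^{2}}$, $n$ and $\eta$.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{Separate the pairs by one coordinate.}
Put $\gamma=1/(2n^{2})$. For distinct points $x,y$, the unit vectors $e$ with $|e\cdot(x-y)|<\gamma|x-y|$ form a band covering the fraction $\gamma$ of the sphere. The points $z_{j},z_{j}'$ determine at most $n(2n-1)<1/\gamma$ bands, so some $e$ lies in none of them. A rotation about the origin preserves $B_{R_{0}/2}$ and $\|q\|_{C^{2}}$, so we may assume that $e=(0,0,1)$. The third coordinates $t_{j},t_{j}'$ of $z_{j},z_{j}'$ then satisfy
\begin{align}\label{projection}
|t_{j}-t_{j}'|\ge\gamma|z_{j}-z_{j}'|,\qquad
\dist\bigl(\{t_{j},t_{j}'\},\{t_{l},t_{l}'\}\bigr)\ge\gamma\eta\quad(j\ne l).
\end{align}
Fix $\chi\in C^{\infty}(\mathbb R)$ with $\chi(0)=0$ and $\chi(t)=1$ for $|t|\ge1$, and set
\[
f_{j}(t)=1-\chi\Bigl(\frac{t-t_{j}}{\gamma\eta}\Bigr)\chi\Bigl(\frac{t-t_{j}'}{\gamma\eta}\Bigr),
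\qquad g_{j}(t)=(t-t_{j}')f_{j}(t).
\]
Thus $f_{j}=1$ at $t_{j}$ and $t_{j}'$, while $f_{j}=0$ at $t_{l}$ and $t_{l}'$ for $l\ne j$. The norms of these $2n$ functions in $C^{4}([-R_{0},R_{0}])$ are bounded by a constant $K=K(R_{0},n,\eta)$.

\medskip\noindent
\textbf{Step 2.} \emph{Estimate the weighted error.}
Fix
\[
\tau=\max\{\tau_{0},(4nKC_{0}/\gamma)^{4}\},\qquad
M=\|E_{\tau}\|_{C^{1}(\overline D)}=\|1/E_{\tau}\|_{C^{1}(\overline D)} .
\]
Introduce the weighted amplitudes $A_{j}=a_{j}E_{\tau}(z_{j})$ and $A_{j}'=a_{j}'E_{\tau}(z_{j}')$, and the weighted error
\[
d=\sum_{j=1}^{n}\bigl(|A_{j}-A_{j}'|+|A_{j}|\,|z_{j}-z_{j}'|\bigr).
\]
For $h\in C^{1}(\overline D)$ let
\[
\Lambda(h)=\langle\mu,E_{\tau}h\rangle
=\sum_{j=1}^{n}\Bigl((A_{j}-A_{j}')\,h(z_{j}')+A_{j}\bigl(h(z_{j})-h(z_{j}')\bigr)\Bigr).
\]
Since $D$ is convex,
\begin{align}\label{upper}
|\Lambda(h)|\le d\,\|h\|_{C^{1}(\overline D)} .
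\end{align}
On the other hand, $\Lambda(f_{j})=A_{j}-A_{j}'$ and $\Lambda(g_{j})=A_{j}(t_{j}-t_{j}')$, so \eqref{projection} gives
\begin{align}\label{lower}
\gamma d\le\sum_{j=1}^{n}\bigl(|\Lambda(f_{j})|+|\Lambda(g_{j})|\bigr).
\end{align}
Let $f$ be any of the functions $f_{j},g_{j}$, and take $v=E_{\tau}(f+r)$ from Lemma \ref{cgo}. Then $\Lambda(f)=\langle\mu,v\rangle-\Lambda(r)$. Our choice of $\tau$ ensures that
\[
\|r\|_{C^{1}(\overline D)}\le\frac{\gamma}{4n}\le1,\qquad \|v\|_{C^{1}(\overline D)}\le M(K+1).
\]
By Lemma \ref{green} and \eqref{upper},
\[
|\Lambda(f)|\le M(K+1)\,\mathfrak e(u)+\frac{\gamma d}{4n}.
\]
Inserting these $2n$ bounds into \eqref{lower}, we get $\gamma d\le2nM(K+1)\mathfrak e(u)+\gamma d/2$. Hence
\begin{align}\label{dbound}
d\le8n^{3}M(K+1)\,\mathfrak e(u).
\end{align}

\medskip\noindent
\textbf{Step 3.} \emph{Remove the weight.}
We have $|a_{j}|\le M|A_{j}|$ and
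\[
|a_{j}-a_{j}'|=\Bigl|\frac{A_{j}-A_{j}'}{E_{\tau}(z_{j}')}+A_{j}\Bigl(\frac1{E_{\tau}(z_{j})}-\frac1{E_{\tau}(z_{j}')}\Bigr)\Bigr|
\le M\bigl(|A_{j}-A_{j}'|+|A_{j}|\,|z_{j}-z_{j}'|\bigr).
\]
So the left side of \eqref{pairestimate} is at most $2Md$, and \eqref{dbound} gives the result with $C=16n^{3}M^{2}(K+1)$.
\end{proof}

\section{Stability for multiple point sources: Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
Give each unmatched source a partner of amplitude zero at the same place. That is, write $S_{1}-S_{2}$ as a sum of $n\le2N_{0}$ terms $a\delta_{z}-a'\delta_{z'}$, where
\[
(a,z;a',z')=
\begin{cases}
(a_{1,i},z_{1,i};\,a_{2,\pi(i)},z_{2,\pi(i)}), & i\in\mathfrak N,\\
(a_{1,i},z_{1,i};\,0,z_{1,i}), & i\in\mathfrak N_{1},\\
(0,z_{2,j};\,a_{2,j},z_{2,j}), & j\in\mathfrak N_{2}.
\end{cases}
\]
Consider two points from different terms. If they come from the same source, they are more than $8\eta$ apart. Otherwise they are points $z_{1,i}$ and $z_{2,j}$ not matched by $\pi$, so they are more than $3\eta$ apart. Theorem \ref{pairs} therefore applies to $u=u_{1}-u_{2}$. The left sides of \eqref{pairestimate} and \eqref{lipschitz} coincide, and $\mathfrak e(u)\le|\partial\Omega|^{1/2}\varepsilon$. Taking the largest of the constants for $n\le 2N_0$ proves \eqref{lipschitz}. That inequality does not involve $R_0$, so in its proof $R_0$ may be chosen in terms of $\Omega$ alone.

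Finally, $B_{8\eta}(z_{1,1})\subset\Omega\subset B_{R_{0}/2}$ implies $16\eta\le R_{0}$. Hence $\theta$ lies in the stated interval and $0<\theta<1$, so that $\varepsilon\le\varepsilon^{\theta}$ for $\varepsilon\le1$.
\end{proof}

\begin{remark}
The proof controls the constant. One can take $K=c(R_{0})\bigl(1+(\gamma\eta)^{-4}\bigr)$, and $M=(1+\sqrt2\,\tau)e^{\tau R_{0}}$. Thus $\log C$ grows at most polynomially in $N_{0}$ and $1/\eta$.
\end{remark}

\section{Conclusion}

The stability theorem of \cite{BLT} follows from Green's formula and a single family of CGO solutions. The separation $\eta$ affects only the constant in the estimate, while the exponent is always one. The argument also covers complex amplitudes and does not use the radiation condition. We have not tried to find the best dependence of the constant on $\eta$, $N_{0}$ and $k$.

\appendix

\section{Complex geometrical optics solutions}

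We follow H\"ahner's method \cite{Ha} and include all the estimates.

\begin{proof}[Proof of Lemma \ref{cgo}]
Let $\tau\ge1$, $V=k^{2}(1+q)$ and $P=\Delta+2\tau(\partial_{1}+i\partial_{2})$. Since $\Delta(E_{\tau}h)=E_{\tau}Ph$ and $Pf=f''$, we have to solve
\begin{align}\label{remainder}
Pr=-(f''+Vf+Vr)\quad\text{in }\Omega .
\end{align}
Below, $c$ denotes constants depending only on $R_{0}$.

Put $\kappa=\pi/(2R_{0})$ and $\Gamma=2\kappa\bigl(\mathbb Z^{3}+(\tfrac12,0,0)\bigr)$. The functions $e_{\alpha}=(2R_{0})^{-3/2}e^{i\alpha\cdot x}$, $\alpha\in\Gamma$, form an orthonormal basis of $L^{2}(D)$, and
\[
Pe_{\alpha}=\sigma_{\alpha}e_{\alpha},\qquad
\sigma_{\alpha}=-|\alpha|^{2}-2\tau\alpha_{2}+2i\tau\alpha_{1}.
\]
On $\Gamma$ we have $|\alpha|\ge|\alpha_{1}|\ge\kappa$. The imaginary part of $\sigma_\alpha$ gives $|\sigma_{\alpha}|\ge2\kappa\tau$. The real part gives $|\alpha|\le2\tau+|\sigma_{\alpha}|/|\alpha|\le2|\sigma_{\alpha}|/\kappa$. Therefore
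\begin{align}\label{symbol}
|\sigma_{\alpha}|\ge\tfrac\kappa2\max\{\tau,|\alpha|\}\ge\tfrac\kappa2\,\tau^{1/4}|\alpha|^{3/4}.
\end{align}

Fix $\psi\in C_{c}^{\infty}(D)$ equal to $1$ on $B_{R_{0}/2}$. For $h\in H^{2}(D)$ set
\[
h_{\alpha}=\int_{D}\psi h\,\overline{e_{\alpha}}\,dx,\qquad
Gh=\sum_{\alpha\in\Gamma}\frac{h_{\alpha}}{\sigma_{\alpha}}\,e_{\alpha}.
\]
Since $\psi h$ has compact support in $D$, Parseval's identity gives
\[
\sum_{\alpha}|\alpha|^{4}|h_{\alpha}|^{2}=\|\Delta(\psi h)\|^{2}_{L^{2}(D)}\le c\|h\|_{H^{2}(D)}^{2}.
\]
By \eqref{symbol}, the series for $Gh$ converges in $H^{2}(D)$, with $\|Gh\|_{H^{2}(D)}\le c\tau^{-1}\|h\|_{H^{2}(D)}$ and $PGh=\psi h$. By \eqref{symbol} and the Cauchy--Schwarz inequality, it also converges in $C^{1}(\overline D)$:
\begin{align*}
\|Gh\|_{C^{1}(\overline D)}\le c\sum_{\alpha}\frac{|\alpha||h_{\alpha}|}{|\sigma_{\alpha}|}
&\le c\tau^{-1/4}\Bigl(\sum_{\alpha}|\alpha|^{-7/2}\Bigr)^{1/2}\Bigl(\sum_{\alpha}|\alpha|^{4}|h_{\alpha}|^{2}\Bigr)^{1/2}\\
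&\le c\tau^{-1/4}\|h\|_{H^{2}(D)} .
\end{align*}
Thus $G$ maps $H^{2}(D)$ into the Banach space $X=H^{2}(D)\cap C^{1}(\overline D)$, equipped with the sum of the two norms, and $\|G\|\le c\tau^{-1/4}$.

Multiplication by $V$ has norm at most $ck^{2}(1+\|q\|_{C^{2}})$ on $H^{2}(D)$. Hence there is $\tau_{0}=\tau_0(R_0,k,\|q\|_{C^2})\ge1$ such that, for $\tau\ge\tau_{0}$, the map $r\mapsto-G(f''+Vf+Vr)$ is a contraction of $X$ with ratio at most $1/2$. Its fixed point solves \eqref{remainder}, because $\psi=1$ on $\Omega$, and it satisfies
\[
\|r\|_{X}\le2\|G(f''+Vf)\|_{X}\le C_{0}\tau^{-1/4}\|f\|_{C^{4}} .\qedhere
\]
\end{proof}

\end{document}
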